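# Positivity-Preserving $Q^2$-Evolution of Polarized Parton Distributions at Next-to-Leading Order and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract**

Factorization schemes are constructed in which the fixed-order $Q^2$-evolution provably preserves the positivity constraints $|\delta f|\le f$, for every flavor, every $x$ and every input that satisfies them. Such a scheme exists at any order at which the splitting functions have their standard endpoint form, in particular through three loops. It respects the momentum and quark number sum rules and leaves all total helicities at their $\overline{\rm MS}$ values. At next-to-leading order (NLO) a scheme is given in closed form and shown analytically to preserve positivity for $\alpha_s\le\pi/5$, a range which includes the radiative input scale $\mu^2_{NLO}=0.34\ {\rm GeV}^2$. The $\overline{\rm MS}$ NLO evolution is shown not to have this property at any value of $\alpha_s$.

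## 1 Introduction

In 1995, Glück, Reya, Stratmann and Vogelsang [1] obtained two sets of NLO polarized parton distributions $\delta f(x,Q^2)$ in the $\overline{\rm MS}$ scheme. A central element of their analysis was to impose

$$|\delta f(x,Q^2)|\le f(x,Q^2),\qquad f=u,\bar u,d,\bar d,s,\bar s,g, \tag{1.1}$$

down to $Q^2=\mu^2_{NLO}=0.34\ {\rm GeV}^2$. Global fits have since reached next-to-next-to-leading order (NNLO), and they still rely on constraints of this type [2]. This raises the question whether (1.1), once imposed on the input, survives the evolution.

In leading order (LO) it does, because the kernels for definite helicities are non-negative for $x<1$ [3,4]. From a numerical comparison of singlet and non-singlet kernels, Bourrely, Leader and Teryaev [4] concluded that it also survives in NLO (see also [5]). Later accounts make this conditional on a suitable choice of scheme [6]. Recently Rainaldi [7] classified the scheme transformations that respect the sum rules and characterized those that preserve positivity. Beyond LO, his criterion has to be tested scheme by scheme.

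One obstacle in the $\overline{\rm MS}$ scheme, the large-$x$ behavior of $\delta P^{(1)}_{gq}$, was already noted in [1]. Moch, Vermaseren and Vogt [8] removed it by a change of scheme, which however leaves $P_{qg}$ negative near $x=1$. Whether the densities of a physical hadron are positive at a given scale is a different question, studied in [9,10].

To my knowledge, no scheme has so far been proved to preserve (1.1) beyond LO while keeping the sum rules. Section 2 constructs one at arbitrary order. Section 3 shows that the $\overline{\rm MS}$ scheme fails and gives an explicit NLO scheme, whose inequalities are proved in the Appendix. All results are analytic, and no new fit to data is presented.

## 2 Positive Kernels and the $Q^2$-Evolution at Any Order

Throughout, $a=\alpha_s/2\pi$, $t=\ln Q^2$, $C_F=4/3$, $C_A=3$, and

$$y=1-x,\qquad L=-\ln x,\qquad \ell=-\ln(1-x),\qquad K=\frac1{(1-x)_+}.$$

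The Mellin convolution is denoted by $*$, and the $n$-th moment of $h$ is $\int_0^1dx\,x^{n-1}h$. The number of flavors $n_f$ is fixed.

Collect the $4n_f+2$ densities $f_\pm=(f\pm\delta f)/2$ into a vector $F$, so that (1.1) reads $F\ge0$. At N$^r$LO,

$$\frac{dF}{dt}=P*F,\qquad P=\sum_{k=0}^r a^{k+1}P^{(k)},\qquad \frac{da}{dt}=-\sum_{j\ge 0} b_ja^{j+2}, \tag{2.1}$$

with $b\equiv b_0=11/2-n_f/3>0$. "Evolution" always means the exact solution of (2.1) towards larger $Q^2$.

Call a function *regular* if it is continuous on $(0,1)$ and bounded in modulus by $C(1+L+\ell)^m/x$ for some $C$ and $m$. Convolutions of regular functions are regular, by the Cauchy–Schwarz inequality in the variable $L$. I assume that the kernels conserve momentum and quark numbers, are symmetric under flavor permutations, charge conjugation and helicity reversal, and have the form

$$P^{(k)}={\rm diag}\big[A_kK+B_k\,\delta(1-x)\big]+R^{(k)}(x). \tag{2.2}$$

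Here $R^{(k)}$ is regular, and $A_k,B_k$ each take one value for quarks and one for gluons. The $\overline{\rm MS}$ kernels are known to have these properties through three loops, with $A_0,A_1,A_2>0$ for $n_f\le5$ [8,11–13]. At higher orders (2.2) is the standard endpoint form, and it enters as a hypothesis.

For any pair of unpolarized and polarized quantities write $P^\pm=P\pm\delta P$. The LO singlet kernels are then

$$\begin{aligned}
&P^{(0)}_{qq}=\delta P^{(0)}_{qq}=C_F\big[2K-1-x+\tfrac32\delta(1-x)\big],\\
&P^{(0)+}_{qg}=2n_fx^2,\quad P^{(0)-}_{qg}=2n_fy^2,\quad P^{(0)+}_{gq}=2C_F/x,\quad P^{(0)-}_{gq}=2C_Fy^2/x,\\
&P^{(0)+}_{gg}=2C_A\big[2K+1/x-1-x-x^2\big]+2b\,\delta(1-x),\quad P^{(0)-}_{gg}=2C_Ay^3/x .
\end{aligned}\tag{2.3}$$

The following criterion is known [3,4]. A proof is included for completeness (cf. [14]).

**Lemma.** *If every entry of $P(x)$ is non-negative for $0<x<1$, the evolution preserves $F\ge0$.*

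*Proof.* Let $A$ and $B$ be the coefficients of $K$ and $\delta(1-x)$ in $P$. Replace $P$ by $P\,\theta(y-\epsilon)+{\rm diag}(B+A\ln\epsilon)\,\delta(1-x)$. The second term only produces positive exponential factors. Expanding in the first term therefore gives the evolution operator as a sum of non-negative measures.

As $\epsilon\to0$, the moments of the kernel converge for every real $n>1$, uniformly on bounded intervals of $t$. Hence so do the moments of the evolution operator. By the continuity theorem for Laplace transforms [15], the limit is again a matrix of non-negative measures. ∎

Now change the scheme by $\tilde F=Z*F$, with $Z=\delta(1-x)-\sum_{k=1}^ra^kY_k$. The Wilson coefficients are multiplied by $Z^{-1}$, so observables are unchanged to the order considered. Expanding $\tilde P*Z=Z*P+dZ/dt$ gives

$$\tilde P^{(k)}=M_k+\mathcal L_kY_k,\qquad \mathcal L_kY\equiv kb\,Y+[P^{(0)},Y], \tag{2.4}$$

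$$M_k=P^{(k)}+\sum_{j=1}^{k-1}\Big(\tilde P^{(k-j)}*Y_j-Y_j*P^{(k-j)}+j\,b_{k-j}Y_j\Big). \tag{2.5}$$

One might try to set $\tilde P^{(k)}=0$. This requires dividing by $(kb)^2-(\gamma_+-\gamma_-)^2$, where $\gamma_\pm(n)$ are the LO singlet eigenvalues. For $n_f=3$ their difference is $25/9<b$ at $n=2$ and grows without bound. Generically $Z$ would then have a pole at some $n>2$, and the momentum integral would diverge. The construction below solves an inequality instead.

**Theorem 1.** *Under the above assumptions there is, for every $r$, a transformation $Z$ which respects the symmetries and has the following properties.*

*(i) For $1\le k\le r$, $\tilde P^{(k)}$ has the form (2.2) with unchanged $A_k$, and every entry of $\tilde R^{(k)}(x)$ is non-negative.*

*(ii) The moments of $Z$ are analytic for ${\rm Re}\,n>1$, and the total momentum is unchanged.*

*(iii) All polarized densities and all non-singlet combinations are convoluted with one scalar kernel of unit first moment. The quark numbers and every $\Delta f=\int_0^1dx\,\delta f$ are therefore unchanged.*

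*(iv) The N$^r$LO evolution in the new scheme preserves (1.1) as long as $\sum_{k=1}^ra^kA_k\ge-A_0/2$ for quarks and gluons. This holds at any order for small $\alpha_s$. At NLO and NNLO with $n_f\le5$ it holds for every $\alpha_s$.*

*Proof.* Call $h$ *tame* if $h$ and $K*h$ are both regular. The identity

$$(K*h)(x)=(L-\ell)\,h(x)+\int_x^1d\xi\,\frac{h(\xi)-h(x)}{\xi-x} \tag{2.6}$$

shows that polynomials are tame. With $1-\xi=yz$ it also gives

$$K*\ell^{\,p}=(L-\ell)\,\ell^{\,p}+(\text{a polynomial in }\ell\text{ of degree}<p), \tag{2.7}$$

so $\ell^{\,p}$ is tame. Moreover $K*(1/x)=-\ell/x$. For integer $p\ge2$,

$$\chi_p\equiv L^p/x=p(p-1)\,(1/x)*(1/x)*(L^{p-2}/x),$$

so $K*\chi_p$ and $K*K*\chi_p$ are regular. Thus $\chi_p$ and $\chi_p*P^{(0)}_{ij}$ are tame.

Proceed by induction on $k$. Suppose that for $j<k$ property (i) holds and $Y_j$ is a multiple of $\delta(1-x)\mathbf 1$ plus a tame matrix. The terms proportional to $K$ then cancel in the sum in (2.5). Hence $M_k$ has the form (2.2) with coefficient $A_k$. Choose $\rho=C(1+L+\ell)^m/x$ such that every entry of the regular part of $M_k$ is at least $-\rho/4n_f$.

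A $2\times2$ matrix $W$ acting on the unpolarized singlet $(\Sigma,g)$ defines a matrix acting on $F$. Its entry from any state of type $j$ to any state of type $i$ is $W_{ij}/N_i$, with $N_q=4n_f$ and $N_g=2$. This matrix annihilates all polarized and non-singlet combinations. By the symmetries, $\mathcal L_k$ acts on it through the unpolarized LO singlet matrix $\hat P^{(0)}$. The first three steps construct a tame $W$ for which all four entries of $\mathcal L_kW$ are at least $\rho$.

*Step 1: off-diagonal entries near $x=1$.* Let $h=\ell^{\,m}-c$, with $c$ chosen to make the second moment of $h$ vanish, and put

$$U=\begin{pmatrix}0&h\\-h&0\end{pmatrix}.$$

With $D=P^{(0)}_{qq}-P^{(0)}_{gg}$, the off-diagonal entries of $\mathcal L_kU$ are $(D\pm kb)*h$. By (2.3) and (2.7), both behave as $2(C_A-C_F)\,\ell^{\,m+1}$ for $x\to1$. They therefore exceed $\rho$ on some interval $x_1<x<1$.

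*Step 2: off-diagonal entries for $x\le x_1$.* The remaining deficit is at most a multiple of $(1+L)^p/x$, for some $p\ge2$. The matrix $\chi_p*\hat P^{(0)}$ commutes with $\hat P^{(0)}$, so $\mathcal L_k$ just multiplies it by $kb$. Its off-diagonal entries are continuous and strictly positive on $(0,1)$. Restricting the argument of the LO kernel to $[1/2,1]$ shows that they are at least a positive multiple of $L^p/x$ as $x\to0$. Adding $\lambda_1\,\chi_p*\hat P^{(0)}$ with $\lambda_1$ large therefore covers the deficit on $(0,x_1]$, and it only increases these entries for $x>x_1$.

*Step 3: diagonal entries.* The diagonal entries obtained so far are regular. For large $q$, their deficit is at most a multiple of the strictly positive function $\psi=\ell^{\,q}+\chi_q$. Since $\mathcal L_k(\psi\mathbf 1)=kb\,\psi\mathbf 1$, the matrix

$$W=U+\lambda_1\,\chi_p*\hat P^{(0)}+\lambda_2\,\psi\,\mathbf 1 \tag{2.8}$$

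has the required property for large $\lambda_2$.

*Step 4: sum rules.* At $n=2$, the matrix $U$ vanishes and the columns of $\hat P^{(0)}$ sum to zero. Both columns of $W$ thus sum to the same number $w=\lambda_2\int_0^1dx\,x\psi>0$. The kernel

$$\varphi=2(1-x)-\delta(1-x) \tag{2.9}$$

has first moment $0$ and second moment $-2/3$. Set

$$Y_k=W+\tfrac32\,w\,\varphi\,\mathbf 1 , \tag{2.10}$$

where the last term acts on all $4n_f+2$ densities. This gives (ii) and (iii), and $Y_k$ has the form required by the induction.

The last term of (2.10) contributes $\frac32kb\,w\,\varphi\mathbf 1$ to (2.4), which is diagonal and non-negative for $x<1$. Together with $\mathcal L_kW\ge\rho$, this proves (i).

Finally, $P^{(0)}$ is non-negative for $x<1$. Its diagonal entries, $C_F(1+x^2)/y$ and $C_A(1+x^4)/(xy)$, are at least $A_0/2y$. Hence (iv) follows from (i) and the Lemma. ∎

Whenever the evolution preserves both (1.1) and momentum, the two quantities

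$$\max_f\,\sup_x\frac{|\delta f(x,Q^2)|}{f(x,Q^2)}\qquad\text{and}\qquad\sum_f\int_0^1dx\,x\,|\delta f(x,Q^2)| \tag{2.11}$$

are non-increasing in $Q^2$. For the first, apply (1.1) to the solution $(\theta f,\delta f)$ with constant $\theta$. For the second, take $|\delta f|$ as the unpolarized input and use momentum conservation. By linearity, an error in the polarized input is never amplified in the second norm.

## 3 Explicit NLO Analysis

From now on $n_f=3$, as in the kernels of [1], so that $b=9/2$. First I show that a change of scheme is really needed.

**Proposition.** *Consider the $\overline{\rm MS}$ NLO evolution at any coupling.*

*(i) Some non-negative input consisting of $u_+$ alone generates a negative $d_+$.*

*(ii) Every non-zero, non-negative input with $s=\bar s=0$ at $Q_0^2$ violates (1.1) at every $Q^2>Q_0^2$.*

*Proof.* The entry of $P$ from $u_+$ to $d_+$ is $a^2P^{(1)+}_{ps}/12$, where $ps$ denotes the pure singlet part. It has no LO term. By (A.1) and (A.4), $P^{(1)+}_{ps}(1/2)\simeq0.53-1.68<0$. A narrow $u_+$ input at $x_0$ therefore drives $d_+$ negative at $x_0/2$, which proves (i).

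For (ii), take real moments $n\to\infty$ on a fixed interval $[t_0,t]$. Let $P_{NS}$ govern the non-singlet combinations of $q+\bar q$, and write $(\Sigma,g)=(\sigma,\gamma)\exp\int_{t_0}^tP_{NS}$. Since $s+\bar s-\Sigma/3$ is such a combination, the moment of $s+\bar s$ has the sign of $\sigma(t)-\sigma(t_0)$. The singlet equations become

$$\dot\sigma=P_{ps}\sigma+P_{qg}\gamma,\qquad\dot\gamma=P_{gq}\sigma-\omega\gamma. \tag{3.1}$$

The kernels in the Appendix give

$$P_{ps}=O(n^{-4}),\qquad P_{qg}\sim-5a^2\frac{\ln^2n}{n},\qquad P_{gq}\sim\frac{20}9a^2\frac{\ln^2n}n,$$

and $\omega=P_{NS}-P_{gg}$ grows like a positive multiple of $\ln n$. When $\gamma$ is eliminated, the feedback of $\sigma$ on itself is $O(\ln^3n/n^2)\sup|\sigma|$.

For the initial value $(1,0)$ it follows that $\sigma=1+o(1)$. Hence $\gamma\ge0$, and $\gamma\ge c\ln n/n$ on the second half of the interval. Then

$$\sigma(t)-1\le O(n^{-4})-c'\ln^3n/n^2<0,$$

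with constants $c,c'>0$. For the initial value $(0,1)$,

$$\sigma(t)=(1+o(1))\int_{t_0}^tdt'\,P_{qg}\,e^{-\int_{t_0}^{t'}\omega}<0.$$

A general input is a non-negative combination of these two. All sufficiently high moments of $s+\bar s$ are thus negative. ∎

Part (i) is invisible in a separate inspection of the singlet and non-singlet kernels, as made in [4]. Part (ii) covers the radiative input of [1]. It concerns the endpoint region of the exact solution, whereas [1] used the solution re-expanded in $\alpha_s$, and it has no bearing on the quality of those fits.

The constants in Theorem 1 were not optimized, and that construction raises the powers of the endpoint logarithms. At NLO a much more economical choice exists. Define

$$\eta=\tfrac12\,\ell\,P^{(0)}_{qg}(x),\quad \delta\eta=\tfrac12\,\ell\,\delta P^{(0)}_{qg}(x),\quad X=\eta*P^{(0)}_{gq},\quad\delta X=\delta\eta*\delta P^{(0)}_{gq}, \tag{3.2}$$

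and let $\kappa=41/48$ and $\nu=41/81$. Take $Z=\delta(1-x)-aY$, with $Y=\nu\varphi$ on all non-singlet combinations. On $(\Sigma,g)$ and $(\delta\Sigma,\delta g)$ take, respectively,

$$\begin{aligned}
\hat Y&=\nu\varphi\,\mathbf 1+\begin{pmatrix}X/b&\eta\\0&X/b-\kappa\,\delta(1-x)\end{pmatrix},\\
\delta\hat Y&=\nu\varphi\,\mathbf 1+\begin{pmatrix}\delta X/b&\delta\eta\\ \delta P^{(0)}_{gq}&\delta X/b-\kappa\,\delta(1-x)\end{pmatrix}.
\end{aligned}\tag{3.3}$$

The entry $\delta P^{(0)}_{gq}$ is the transformation of [8]. The entries $\eta,\delta\eta$ cancel the negative $\ell^2$ terms of the $qg$ kernels. Similar logarithms occur in the DIS scheme and in the POS scheme of [10], and endpoint terms like $\kappa$ are a standard way to restore momentum conservation [7,16]. The terms $X,\delta X$ cancel the negative contribution that $\eta,\delta\eta$ would otherwise induce in the pure singlet kernels.

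**Theorem 2.** *In the scheme (3.3), the NLO evolution preserves (1.1) whenever $\alpha_s\le\pi/5$. The total momentum, the quark numbers and the non-singlet axial charges equal their $\overline{\rm MS}$ values.*

*Proof.* The non-singlet first moments are unchanged because $\varphi$ has first moment zero. The second moments of $\eta$ and $X/b$ are $41/48=\kappa$ and $82/243=2\nu/3$. Both columns of $\hat Y$ therefore sum to zero at $n=2$.

The Appendix proves that, entry by entry,

$$T\equiv10\,P^{(0)}+\tilde P^{(1)}\ge0\qquad(0<x<1). \tag{3.4}$$

For $a\le1/10$ it follows that $P^{(0)}+a\tilde P^{(1)}=(1-10a)P^{(0)}+aT\ge0$, and the Lemma applies. ∎

The coupling of [1], with $\Lambda^{(3)}=248$ MeV, gives $\alpha_s(\mu^2_{NLO})\simeq0.61<\pi/5$. Theorem 2 and the monotonicity of (2.11) thus hold from the radiative input scale upwards.

The restriction on $\alpha_s$ can also be removed. Adding $\frac{20}9P^{(0)}$ to $Y$ respects the same sum rules and turns the two-loop kernel into $T$ itself. Positivity is then preserved for every $\alpha_s$.

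In the scheme (3.3), $g_1$ is given by its $\overline{\rm MS}$ expression in terms of the new densities, plus

$$\frac a2\sum_qe_q^2\Big[\nu\varphi*(\delta q+\delta\bar q)+\frac13\Big(\frac{\delta X}b*\delta\Sigma+\delta\eta*\delta g\Big)\Big]. \tag{3.5}$$

The same holds for $F_1$ with unpolarized quantities. The Bjorken sum rule keeps its usual form. In contrast to Theorem 1, the singlet helicities are slightly shifted:

$$\widetilde{\Delta\Sigma}=\Big(1-\frac a3\Big)\Delta\Sigma-\frac34a\,\Delta g,\qquad \widetilde{\Delta g}=\Big(1+\frac{25}{48}a\Big)\Delta g-2a\,\Delta\Sigma. \tag{3.6}$$

## 4 Summary

In [1] the constraints (1.1) were a property of particular fitted distributions. Here they have been made a property of the evolution itself. At NLO, at NNLO, and at any higher order where (2.2) holds, there is a scheme which keeps the sum rules and in which every positive input stays positive. Through NNLO, with $n_f\le5$, no restriction on the coupling is needed. The closed-form NLO scheme (3.3) achieves this down to $0.34\ {\rm GeV}^2$, whereas the $\overline{\rm MS}$ NLO evolution fails at every coupling.

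These results refer to a fixed number of flavors, and heavy-quark thresholds have not been treated. They do not assert that the densities of the physical nucleon, or all fixed-order cross sections, are positive at a low scale. Using (3.3) in phenomenology requires a new fit of the unpolarized and polarized inputs, in which (1.1) would have to be imposed only at the input scale.

## Appendix

This Appendix proves (3.4). Throughout, $0<x<1$ and $\zeta=\pi^2/6$.

**Transformed kernels.** By (2.4), the entry $\delta P^{(0)}_{gq}$ in (3.3) adds $V$ to $\delta P^{(1)}_{ps}$, $-V$ to $\delta P^{(1)}_{gg}$ and $V'$ to $\delta P^{(1)}_{gq}$, where

$$V=20y-8(1+x)L,\qquad 9V'=300x-216-40(2-x)\ell+(256+88x)L. \tag{A.1}$$

Let $H^\pm_{ij}$ denote $P^{(1)}_{ij}\pm\delta P^{(1)}_{ij}$ after these three shifts. All expressions for $H^\pm_{ij}$ below are the kernels of [11,12] with the color factors inserted and (A.1) included.

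Apart from a non-negative diagonal term $2b\nu y$, which is dropped, the full transformation gives

$$\begin{aligned}
&\tilde P^{(1)\pm}_{ps}=H^\pm_{ps},\qquad \tilde P^{(1)\pm}_{gq}=H^\pm_{gq}+\kappa P^{(0)\pm}_{gq},\qquad \tilde P^{(1)\pm}_{gg}=H^\pm_{gg}+2X^\pm,\\
&\tilde P^{(1)\pm}_{qg}=H^\pm_{qg}-\kappa P^{(0)\pm}_{qg}+G*\eta^\pm-(3y^3/x)*\eta^\mp,\\
&G=2\delta(1-x)-\tfrac{10}3K-3/x+\tfrac53(1+x)+3x^2 .
\end{aligned}\tag{A.2}$$

Here $\eta^+=3x^2\ell$ and $\eta^-=3y^2\ell$. Also $2X^\pm=\eta^+*P^{(0)\pm}_{gq}+\eta^-*P^{(0)\mp}_{gq}\ge0$.

**Elementary bounds.** Dilogarithms enter only through

$$S=\int_{x/(1+x)}^{1/(1+x)}\frac{dz}z\ln\frac{1-z}z=\int_0^Ld\tau\,\tau\tanh\frac\tau2 .$$

I use

$$\begin{gathered}
y+\frac{y^2}2\le L\le y+\frac{y^2}2+\frac{y^3}{3x},\qquad \frac{2y}{1+x}\le L\le\frac y{\sqrt x},\qquad x\le\ell\le\frac xy,\\
\ell L\le\sqrt{xy}\le\frac12,\qquad \frac{yL^2}{3(1+x)}\le S\le\frac{yL^2}{2(1+x)},\qquad \ell(c-\ell)\le\frac{(1+c)^2}4\,x .
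\end{gathered}\tag{A.3}$$

The bounds on $S$ hold because $\tanh$ is increasing and concave, and $\tanh(L/2)=y/(1+x)$. The last bound follows from $\ell\le x(1+\ell)$.

**Quark to quark.** The pure singlet kernels are

$$\begin{aligned}
\tfrac14H^+_{ps}&=\frac{20}{9x}+4-\frac{56}9x^2-\Big(2+10x+\frac83x^2\Big)L-2(1+x)L^2,\\
\tfrac14H^-_{ps}&=\frac{20}{9x}-8+12x-\frac{56}9x^2-\frac83x^2L .
\end{aligned}\tag{A.4}$$

Every entry between quark or antiquark states contains $H^+_{ps}/12$ for equal helicities and $H^-_{ps}/12$ for opposite ones. The entry $q_\pm\to q_\pm$ also contains $P^V_{qq}$, and the entry $q_\pm\to\bar q_\mp$ of the same flavor also contains $P^V_{q\bar q}$. With $p=(1+x^2)/y$,

$$\begin{aligned}
P^V_{qq}&=p\Big[\tfrac{38}3-4\zeta-\tfrac{10}3L+2L^2-\tfrac{32}9\ell L\Big]+\big(\tfrac{20}9x-\tfrac43\big)L-\tfrac89(1+x)L^2+\tfrac{136}9y,\\
P^V_{q\bar q}&=-\tfrac29\Big[2\,\frac{1+x^2}{1+x}\,S-2(1+x)L+4y\Big].
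\end{aligned}$$

The $n$-th moment of $H^+_{ps}/4$ is

$$\frac{2n^3(n+1)^2+12n^3(n+1)+12n^3+44n^2+56n+16}{(n-1)\,n^3(n+1)^3(n+2)^2}.$$

Each term is a positive multiple of a product of factors $1/(n+j)$, and hence the moment of a convolution of powers $x^j$. Thus $H^+_{ps}\ge0$.

The cubic upper bound on $L$ gives

$$H^-_{ps}\ge4y^3\Big(\frac{20}{9x}-\frac43+\frac{4x}9\Big)\ge\frac{16y^3}{3x}.$$

On the other hand, $12P^V_{q\bar q}\ge-\frac{16}3S\ge-8y^3/(3x)$, so the sum of the two is positive.

Finally, $p\ge1+x$ gives

$$P^V_{qq}\ge p\Big[\tfrac{38}3-4\zeta-\tfrac{16}9-\tfrac{14}3L+\tfrac{10}9L^2\Big]\ge-p.$$

This is outweighed by $10P^{(0)}_{qq}=40p/3$.

**Quark to gluon.** Here

$$\begin{aligned}
H^+_{gq}={}&\tfrac19\big(-44/x-104+524x+176x^2\big)+\tfrac19(544+672x+96x^2)L+(4/x+24+12x)L^2\\
&-8(1+x)^2S/x+\big[\tfrac{40}9\ell(\ell-3-2x^2)-16\ell L-8\zeta\big]/x,\\
H^-_{gq}={}&\tfrac19\big(72y+132y^2-44y^3/x\big)+\tfrac19(-72+232y+96y^2)L+\big[4/x-\tfrac19(32-16x)\big]L^2\\
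&-8S/x+\big[\tfrac{40}9\ell(\ell-3)-16\ell L-8\zeta\big]y^2/x .
\end{aligned}$$

In both, the upper bound on $S$ makes the sum of the $L^2$ and $S$ terms non-negative. In $H^+_{gq}$, bound the term linear in $L$ below by $544y/9$, and use $\ell L\le\frac12$ and $\ell(3+2x^2-\ell)\le x(4+5x^2)$. This gives

$$xT^+_{gq}\ge\tfrac{80}3-\tfrac{44}9-8\zeta-8+\tfrac x9\,(280-20x-24x^2)>0.6 .$$

In $H^-_{gq}$, use the cubic upper bound for $-72L$ and the quadratic lower bound for the other terms linear in $L$. With $\ell(3-\ell)\le4x$ and $16\sqrt{xy}\le2+32xy$,

$$\frac x{y^2}\,T^-_{gq}\ge\tfrac{80}3-8\zeta-2+\tfrac19(168x-76xy-68y)>3 .$$

**Gluon to gluon.** With $p_g=(1+x^4)/(xy)$,

$$\begin{aligned}
H^+_{gg}={}&-45+29x+\tfrac{280}3x^2-\tfrac{232}{3x}+(40+204x+132x^2)L+64(1+x)L^2\\
&+p_g\,(57-18\zeta+9L^2-36\ell L)-18(1+x)^3S/x,\\
H^-_{gg}={}&-6y+16y^2+(60-46y+132y^2)L+\frac{y^3}x\Big(-\tfrac{61}3-18\zeta+9L^2-36\ell L\Big)-\frac{18(1+x^4)}{x(1+x)}S .
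\end{aligned}$$

The $L^2$ and $S$ terms together are non-negative in $H^+_{gg}$. In $H^-_{gg}$ they are at least $-18xyL^2/(1+x)^2\ge-18y^3$. The LO terms in $T$ are $60p_g$ and $60y^3/x$. Using $36\ell L\le9+36xy$, $L\ge y$ and $p_g\ge1+1/x$, one finds

$$T^+_{gg}\ge-3+29x+40y+93x^2-36x^4>0,$$

$$T^-_{gg}\ge54y-30y^2+114y^3-36y^4>0 .$$

**Gluon to quark.** Here

$$\begin{aligned}
H^+_{qg}={}&20/x+74+122x-178x^2-(6+136x+148x^2)L-(27+54x+x^2)L^2\\
&+18(1+x)^2S+20(1-x^2)\ell+x^2(2\zeta-10\ell^2-16\ell L),\\
H^-_{qg}={}&164y-158y^2+20y^3/x-(24-8x+148x^2)L+(4-8x-x^2)L^2\\
&+18x^2S+y^2(2\zeta-20\ell-10\ell^2-16\ell L).
\end{aligned}$$

The LO terms $(10-\kappa)P^{(0)\pm}_{qg}$ exceed $54x^2$ and $54y^2$. Equation (2.6) gives

$$\begin{aligned}
G*\eta^+&=x^2(10\ell^2+6\ell-10\ell L-10\zeta)+\int_x^1d\xi\,\ell(\xi)\Big[-\frac{9\xi^2}x-5(\xi+x)+\frac{9x^2}\xi\Big],\\
G*\eta^-&\ge y^2\big(10\ell^2+21\ell-10\ell L-10\zeta+\tfrac{25}2\big)-(3\ell+1)\,y^3/x .
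\end{aligned}$$

In the second line the positive polynomial part of $G$ has been dropped. The first three moments of $\ell$ are $1$, $3/4$ and $11/18$, and $5x-9x^2<0.7$. The integral in the first line is therefore at least $-5.5/x-4.45$.

The first moments of $\eta^-$ and $\eta^+$ are $1/3$ and $11/6$, so

$$(3y^3/x)*\eta^-\le y^3/x,\qquad(3y^3/x)*\eta^+\le5.5\,y^3/x .$$

The $\ell^2$ terms cancel in both $T^\pm_{qg}$.

For $T^-_{qg}$, use the cubic upper bound on $L$, together with $(4-8x-x^2)L^2\ge-5y^2$, $S\ge0$, $\ell L\le\frac12$ and $y\ell\le x$. The result is

$$T^-_{qg}/y^2\ge80-\tfrac{152}3y-\tfrac{74}3y^2>4 .$$

For $T^+_{qg}$, use the lower bound on $S$, together with $\ell\ge x$ and $\ell L\le\frac12$:

$$\begin{aligned}
T^+_{qg}\ge{}&\frac{14.5-y^3}x-(21L^2+6L)+69.55+142x-150.2x^2-14x^3\\
&-(136+148x)\,xL-(54+7x)\,xL^2 .
\end{aligned}$$

Three further bounds apply:

$$21L^2+6L\le21\big(L+\tfrac17\big)^2\le\frac{84\,e^{-13/7}}x<\frac{13.2}x,$$

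$$xL\le y-\frac{y^2}2-\frac{y^3}6-\frac{y^4}{12},\qquad xL^2\le4\sqrt x\,(1-\sqrt x)^2<0.7\,y .$$

They follow, in turn, from $z^2e^{-z}\le4e^{-2}$, from the Taylor series in $y$, and from the bound $L\le y/\sqrt x$ applied at $\sqrt x$. With $(1.3-y^3)/x\ge1.3\,(1+y+y^2)$ one obtains

$$\begin{aligned}
T^+_{qg}&\ge48.6-125y+104y^2-12.7y^3-y^4-12.4y^5\\
&=48.6x^5+118x^4y+90x^3y^2+35.3x^2y^3+28.6xy^4+1.5y^5>0 .
\end{aligned}$$

This completes the proof of (3.4).
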